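\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\convas}{\stackrel{\mathrm{a.s.}}{\longrightarrow}}

\begin{document}

\title[Subcritical percolation via a Lyapunov function]{A Lyapunov function for subcritical percolation\\ on uniform attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee, Bhamidi, van der Hofstad and Ray determined the sizes of the large components for subcritical percolation on the uniform attachment graph with two out-edges per vertex. After division by an explicit power $n^{\alpha(\pi)}$ of the network size, the component of any fixed vertex and the maximal component have strictly positive almost sure limits, and the maximal component eventually contains one of finitely many early vertices. Their proof combines local limits, branching random walks, tree-graph inequalities and stochastic approximation.

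We give a short proof of the full theorem, and of the almost sure convergence of the susceptibility, using only one-step expectations and textbook martingale theory. The main idea is to delete the first $K$ vertices. The susceptibility of the remaining graph then starts from zero at a late time, and a single Lyapunov function controls it, together with the components of the deleted vertices, at all later times.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}
In a subcritical Erd\H{o}s--R\'enyi graph on $n$ vertices, all components have size $O(\log n)$. Networks that grow one vertex at a time behave differently. A new vertex is more likely to join a large component than a small one, and may bring a second component with it. As a result, old components have polynomial size throughout the subcritical phase, with an exponent that varies with the edge density. For percolation on the uniform attachment graph, a sharp form of this statement was proved by Banerjee, Bhamidi, van der Hofstad and Ray \cite{BBHR}. The purpose of this paper is to give an elementary proof of their theorem.

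\subsection{The evolving network model}
\label{sec:model}
In the uniform attachment model with $m=2$, vertex $n+1$ sends two edges to independent uniform vertices of $[n]=\{1,\ldots,n\}$. Percolation keeps each edge independently with probability $\pi\in(0,1)$. We generate the graph and the percolation together.

Let $G_1^\pi$ consist of the single vertex $1$. Let $(U_{n+1},U'_{n+1})_{n\ge1}$ be mutually independent random variables, where each of $U_{n+1}$ and $U'_{n+1}$ equals any given $v\in[n]$ with probability $\pi/n$, and equals $0$ with probability $1-\pi$. The graph $G^\pi_{n+1}$ arises from $G^\pi_n$ by adding the vertex $n+1$ and joining it to those of $U_{n+1},U'_{n+1}$ that are non-zero.

\subsection{Main results}
\label{sec:res}
The critical value for a giant component is $\pi_c=(2-\sqrt2)/4$, see \cite{BR}. For $0<\pi<\pi_c$, put
\begin{equation}
\label{eq:alpha}
\alpha=\alpha(\pi)=\frac{1-\sqrt{8\pi^2-8\pi+1}}{2}\in(0,\tfrac12),
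\qquad
\lambda=\lambda(\pi)=\frac{1-4\pi-\sqrt{8\pi^2-8\pi+1}}{4\pi^2}>0.
\end{equation}
We denote by $\cC_i(n)$ the component of vertex $i$ in $G_n^\pi$, and by $\cC_{\max}(n)$ a largest component, with ties broken arbitrarily. The two theorems below are Theorems 1.1 and 1.2 of \cite{BBHR}.

\begin{theorem}[Fixed-vertex and maximal components]
\label{thm:main}
Let $0<\pi<\pi_c$.
\begin{enumeratea}
\item For every $i\ge1$, there is a random variable $\zeta_i$, with $0<\zeta_i<\infty$ almost surely, such that $n^{-\alpha}|\cC_i(n)|\convas\zeta_i$.
\item Almost surely, $\max_{i\ge1}\zeta_i$ is attained, and $n^{-\alpha}|\cC_{\max}(n)|\convas\max_{i\ge1}\zeta_i$. Moreover, the maximal component is weakly persistent: for every $\eta>0$, there is a $K(\eta)<\infty$ such that
\[
\prob\big(\text{the oldest vertex of $\cC_{\max}(n)$ exceeds $K(\eta)$ for infinitely many $n$}\big)<\eta.
\]
\end{enumeratea}
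\end{theorem}

For real $p\ge1$, the \emph{susceptibility of order $p$} is
\[
s_p(n)=\frac1n\sum_{\cC}|\cC|^p\ge1,
\]
where the sum runs over the components of $G^\pi_n$.

\begin{theorem}[Limit of the second susceptibility]
\label{thm:susc}
Let $0<\pi<\pi_c$. Then $s_2(n)\convas\lambda$.
\end{theorem}

\subsection{Contributions of this paper}
\label{sec:contr}
Our contribution is the proof. To our knowledge, the only earlier proof is that of \cite{BBHR}. We keep its general plan, which is to prove a polynomial rate of convergence for $s_2(n)$, to deduce the growth of a fixed component, and to bound late components through a high power of their sizes. The expected increments of $s_2(n)$ and $|\cC_i(n)|$, which we rederive in Section \ref{sec:one-step}, are also found there. Each of the three stages is carried out differently here.
\begin{enumeratea}
\item {\bf Susceptibility.} In \cite[Sections 2--4]{BBHR}, convergence in probability comes from the local limit, a killed two-type branching random walk. Path counting and tree-graph inequalities of all orders then bound the maximal component, and two stochastic approximation arguments give almost sure convergence and a rate. We replace all of this by one drift inequality, Lemma \ref{lem:lyap}.
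\item {\bf Positivity of the limit.} In \cite[Section 5]{BBHR}, this uses a truncated graph process, a self-normalized concentration inequality, an analysis of the third susceptibility and a continuous-time embedding. We show directly that $\log|\cC_i(n)|-\alpha\log n$ has a finite limit, which gives convergence and positivity at once.
\item {\bf Late components.} In \cite[Section 6]{BBHR}, these are bounded one at a time, using the tree-graph inequalities, a coupling and quadratic variation estimates. We bound all of them together through the drift of one power sum.
\end{enumeratea}
No result on random graphs is used in our proofs. The only outside inputs are the martingale facts (M1) and (M2) stated at the end of this section.

\subsection{Proof outline}
\label{sec:outline}
The dynamics are governed by the two functions
\[
g(s)=1+4\pi s+2\pi^2s^2,\qquad w(s)=2\pi(1+\pi s).
\]
To first order, the arrival of vertex $n+1$ increases $ns_2(n)$ by $g(s_2(n))$ on average, and multiplies the size of a given component by $1+w(s_2(n))/n$ on average. From \eqref{eq:alpha},
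\begin{equation}
\label{eq:gw}
g(\lambda)=\lambda,\qquad w(\lambda)=\alpha,\qquad g(s)-\lambda=(w(s)+\alpha)(s-\lambda),\qquad |w(s)-\alpha|\le|s-\lambda|.
\end{equation}
Since $2\alpha<1$, the fixed point $\lambda$ is attracting. However, $g$ has a second, larger fixed point, above which the deterministic recursion diverges, and $s_2(n)$ does exceed it with positive probability. This is the main obstacle.

\medskip
\paragraph{\bf Deleting the early vertices.}
We avoid the obstacle by removing the vertices $1,\ldots,K$. The susceptibility of what remains is zero at time $K$. It therefore starts below $\lambda$, at a time when the steps are already small. As long as it does not rise much above $\lambda$, the union of the components that meet $[K]$ grows with an exponent less than $\tfrac12$. Restoring the deleted vertices then changes the susceptibility by a negligible amount.

\medskip
\paragraph{\bf A susceptibility of order slightly above two.}
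To control fluctuations we track one more susceptibility, of an order $q$ with $2<q\le3$ and $q\alpha<1$. Since $q\le3$, its drift has an upper bound that is linear in $s_q$, with coefficients depending only on $s_2$. Since $q\alpha<1$, this linear recursion is stable. Since $q>2$, its stability forces all components to be much smaller than $\sqrt n$. The same quantity controls the error terms in the two later stages.

\medskip
\paragraph{\bf Organization of this paper.}
Section \ref{sec:one-step} contains the one-step estimates and a maximal inequality. Theorem \ref{thm:susc} is proved in Section \ref{sec:susc}, Theorem \ref{thm:main}(a) in Section \ref{sec:fixed}, and Theorem \ref{thm:main}(b) in Section \ref{sec:max}.

\subsection{Discussion}
\label{sec:disc}
We briefly describe related results and the origin of the tools.

\medskip
\paragraph{\bf Related literature.}
The infinite-order phase transition of growing graphs was predicted in \cite{CHKNS}. It was proved for the uniformly grown graph in \cite{BJR}, and for the present model in \cite{BR}. Janson and Riordan \cite{JR} computed the susceptibility of related models. For growing graphs with independent edges, M\"orters and Schleicher \cite{MS} found the exponent of the largest subcritical component, and Jorritsma, Maillard and M\"orters \cite{JMM} described the critical window, in both cases through killed branching random walks. Bhamidi and Sakanaveeti \cite{BS} treat subcritical percolation on a random recursive tree with added Erd\H{o}s--R\'enyi edges.

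\medskip
\paragraph{\bf Origin of the tools.}
Following the susceptibility along a graph process is an established method, see \cite{AP,SW}. Graphs restricted to late vertices are used to bound component sizes in, for example, \cite{JR,BS} and \cite[Section 6]{BBHR}. Here they serve instead to choose the initial condition for the susceptibility. Lemma \ref{lem:max} is the standard stopping argument for the almost supermartingales of Robbins and Siegmund \cite{RS}.

\medskip
\paragraph{\bf Scope.}
We do not reprove the description of the local limit in \cite{BBHR}, which identifies $\lambda$ as the mean size of a limiting cluster. We make no claim about $\pi=\pi_c$ or about preferential attachment.

\medskip
\paragraph{\bf Notation.}
From now on $\pi\in(0,\pi_c)$ is fixed, so that $\pi<\tfrac14$ and $\alpha=w(\lambda)\ge2\pi$. We also fix
\begin{equation}
\label{eq:param}
\delta\in(0,1]\ \text{ with }\ (2+\delta)\alpha<1,\qquad q=2+\delta,\qquad \eps=\pi\delta/4<\tfrac1{16}.
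\end{equation}
Since $(1+q)\eps\le\delta/2$, these constants satisfy
\begin{equation}
\label{eq:order}
\alpha<\frac1q<\frac{1+\eps}{q}\le\frac12-\eps.
\end{equation}
The letter $C$ denotes deterministic constants that may change between lines and never depend on $n$ or $K$. Constants in almost sure $O(\cdot)$ bounds may be random. We write $\E_n$ and $\prob_n$ for conditioning on $\cF_n=\sigma(U_k,U_k'\colon k\le n)$. Each $\cF_n$ is finite, so adapted real-valued processes have moments of all orders. We use the following facts, for which see \cite[Chapter 4]{Dur}.
\begin{enumerate}
\item[(M1)] A non-negative supermartingale $(M_n)_{n\ge K}$ converges almost surely to a finite limit, and $\prob(\sup_nM_n>\eta)\le\E[M_K]/\eta$ for all $\eta>0$.
\item[(M2)] A martingale $(M_n)$ with $\E[M_n^2]<\infty$ for each $n$ converges to a finite limit almost surely on the event $\{\sum_n\E_n[(M_{n+1}-M_n)^2]<\infty\}$.
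\end{enumerate}

\section{One-step estimates and a maximal inequality}
\label{sec:one-step}
For $n\ge K\ge1$, let $H_n^K$ be the subgraph of $G_n^\pi$ induced by $\{K+1,\ldots,n\}$. In particular, $H_K^K$ is empty. For $p\ge1$, define
\[
V_p^K(n)=\sum_{\cC\text{ component of }H^K_n}|\cC|^p,\qquad s_p^K(n)=\frac{V_p^K(n)}{n},\qquad B_n^K=\Big|\bigcup_{i\le K}\cC_i(n)\Big|.
\]
Every component of $H_n^K$ lies in a component of $G_n^\pi$, and every component of $G_n^\pi$ that avoids $[K]$ is a component of $H_n^K$. Since $t\mapsto t^p$ is superadditive,
\begin{equation}
\label{eq:compare}
s_p^K(n)\le s_p(n)\le s_p^K(n)+(B_n^K)^p/n.
\end{equation}

\subsection{Evolution of the susceptibilities}
We first compute the effect of one new vertex on the power sums of $H^K_n$.

\begin{lem}[Increments of power sums]
\label{lem:power}
Let $n\ge K\ge1$, and abbreviate $s_p=s_p^K(n)$ and $\Delta_p=V_p^K(n+1)-V_p^K(n)\ge0$. Then
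\begin{enumeratea}
\item $|\E_n[\Delta_2]-g(s_2)|\le s_4/n$ and $\E_n[\Delta_2^2]\le16(1+s_3)^2$;
\item $\E_n[\Delta_q]\le q\,w(s_2)s_q+6(1+s_2)^2$;
\item for every real $p\ge3$, there is a constant $C_p$ such that
\[
\E_n[\Delta_p]\le p\,w(s_2)s_p+C_p\big(1+(1+s_q)s_{p-\delta}\big).
\]
\end{enumeratea}
\end{lem}

\begin{proof}
Let $x$ be the size of the component of $U_{n+1}$ in $H_n^K$, with $x=0$ if $U_{n+1}\le K$, and define $y$ in the same way from $U'_{n+1}$. Given $\cF_n$, these integers are independent and identically distributed, and a component $\cC$ is selected with probability $\pi|\cC|/n$. Hence, for $r>1$,
\begin{equation}
\label{eq:mom}
\E_n[x^{r-1}]=\pi s_r,\qquad \E_n\big[x^{r-1}(1+y)+y^{r-1}(1+x)\big]=w(s_2)s_r.
\end{equation}
With $S=1+x+y$, we have
\begin{equation}
\label{eq:incr}
\Delta_p\le S^p-x^p-y^p.
\end{equation}
Indeed, equality holds unless both edges select the same component. In that case $\Delta_p=(1+x)^p-x^p$, and $(1+x)^p+y^p\le S^p$.

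(a) Put $T=S^2-x^2-y^2=1+2x+2y+2xy$, so that $\E_n[T]=g(s_2)$. If both edges select $\cC$, which has probability $\pi^2|\cC|^2/n^2$, then $T-\Delta_2=2|\cC|+2|\cC|^2\le4|\cC|^2$. Therefore $0\le\E_n[T-\Delta_2]\le4\pi^2s_4/n\le s_4/n$. The second bound follows from $\Delta_2\le2(1+x)(1+y)$ and $\E_n[(1+x)^2]\le2(1+s_3)$.

(b) Write $S^q=(x^2+y^2+T)S^\delta$. The concavity of $t\mapsto t^\delta$ gives
\[
x^2S^\delta\le x^q+\delta x^{q-1}(1+y),\qquad y^2S^\delta\le y^q+\delta y^{q-1}(1+x).
\]
Next, $S^\delta\le1+x^\delta+y^\delta$. Also $x^\delta\le x$ and $y^\delta\le y$, because $x$ and $y$ are integers. Thus
\[
TS^\delta\le 2x^{q-1}(1+y)+2y^{q-1}(1+x)+\big[T+x(1+2y)+y(1+2x)\big].
\]
The term in square brackets is at most $6(1+x)(1+y)$. Adding the three inequalities,
\[
S^q-x^q-y^q\le q\big[x^{q-1}(1+y)+y^{q-1}(1+x)\big]+6(1+x)(1+y),
\]
and the claim follows from \eqref{eq:mom} and \eqref{eq:incr}.

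(c) By Taylor's theorem, $(1+t)^p\le1+pt+C_pt^{1+\delta}$ for $t\in[0,2]$. If $x\ge\max\{y,1\}$, then we may take $t=(1+y)/x$, and obtain
\[
S^p-x^p\le p\,x^{p-1}(1+y)+C_p\,x^{p-1-\delta}(1+y)^{1+\delta}.
\]
The symmetric bound holds if $y\ge\max\{x,1\}$, and $\Delta_p=1$ if $x=y=0$. So $\Delta_p$ is at most the sum of these three bounds. Now use \eqref{eq:mom} and $\E_n[(1+y)^{1+\delta}]\le2(1+s_q)$, and enlarge $C_p$.
\end{proof}

\subsection{Evolution of the components of given vertices}
The next lemma will be applied with $A=[K]$ and with $A=\{i\}$.

\begin{lem}[Increments of a union of components]
\label{lem:union}
Let $A\subseteq[n]$, and put $X_k=|\bigcup_{i\in A}\cC_i(k)|$ for $k\ge n$ and $D=X_{n+1}-X_n\ge0$. Let $\hat s_p=\frac1n\sum_{\cC}|\cC|^p$, where the sum runs over the components of $G_n^\pi$ that avoid $A$. Then
\[
\E_n[D]=w(\hat s_2)\frac{X_n}{n}-\Big(\frac{\pi X_n}{n}\Big)^2,\qquad
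\E_n[D^{1+\delta}]\le(1+\hat s_q)\frac{X_n}{n},\qquad
\prob_n(D\ge1)\ge\frac{\pi X_n}{n}.
\]
\end{lem}

\begin{proof}
Let $I$ be the indicator that $U_{n+1}$ lies in a component of $G^\pi_n$ that meets $A$. If $U_{n+1}$ lies in a component that avoids $A$, let $x$ be the size of that component, and otherwise let $x=0$. Define $(I',y)$ in the same way from $U'_{n+1}$. Given $\cF_n$, the pairs $(I,x)$ and $(I',y)$ are independent and identically distributed, with $\E_n[I]=\pi X_n/n$ and $\E_n[x^{r-1}]=\pi\hat s_r$ for $r>1$. Checking the four values of $(I,I')$ shows that
\[
D=I(1+y)+I'(1+x)-II'=\max\{I(1+y),\,I'(1+x)\}.
\]
The first expression gives $\E_n[D]$. The second gives $D\ge I$, and also
\[
\E_n[D^{1+\delta}]\le2\,\E_n[I]\,\E_n[(1+y)^{1+\delta}]\le4\pi(1+\hat s_q)X_n/n.
\]
Since $4\pi<1$, the proof is complete.
\end{proof}

\subsection{A maximal inequality}
A process that starts small, and whose drift is summable while it is small, is likely to stay small. We use this twice, in the following form.

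\begin{lem}[Small processes stay small]
\label{lem:max}
Let $(b_n)_{n\ge1}$ be non-negative and adapted, with $\sum_nb_n<\infty$ almost surely. For each sufficiently large $K$, let $(Z_n^K)_{n\ge K}$ be non-negative and adapted, with
\[
\E_n[Z_{n+1}^K]\le Z_n^K+b_n\quad\text{on the event }\{Z_n^K\le1\},\qquad n\ge K.
\]
If $\E[Z_K^K]\to0$ as $K\to\infty$, then $\sup_{n\ge K}Z_n^K\to0$ in probability.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1]$ and $\theta>0$. Let $\tau$ be the first $n\ge K$ such that $Z_n^K>\eta$ or $\sum_{k=K}^nb_k>\theta$. Then
\[
M_n=Z_{n\wedge\tau}^K+\theta-\sum_{k=K}^{(n\wedge\tau)-1}b_k,\qquad n\ge K,
\]
is a supermartingale, and $M_n\ge Z^K_{n\wedge\tau}\ge0$. If $\sum_{k\ge K}b_k\le\theta$ and $\sup_nZ_n^K>\eta$, then $\tau<\infty$ and $M_\tau>\eta$. By (M1),
\[
\prob\Big(\sup_{n\ge K}Z_n^K>\eta\Big)\le\frac{\E[Z_K^K]+\theta}{\eta}+\prob\Big(\sum_{k\ge K}b_k>\theta\Big).
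\]
Let $K\to\infty$, and then $\theta\to0$.
\end{proof}

\section{Convergence of the second susceptibility}
\label{sec:susc}
In this section we prove the following quantitative version of Theorem \ref{thm:susc}.

\begin{prop}[Almost sure bounds on two susceptibilities]
\label{prop:susc}
Almost surely,
\[
s_2(n)=\lambda+O(n^{-\eps})\qquad\text{and}\qquad s_q(n)=O(n^{\eps}).
\]
\end{prop}

For $n\ge K\ge1$, our Lyapunov function is
\begin{equation}
\label{eq:Z}
Z_n^K=\frac{f_K\big(V_2^K(n)-\lambda n\big)}{n^{2-2\eps}}+\frac{V_q^K(n)}{n^{1+\eps}}+\frac{B_n^K}{Kn^{1/q}},
\qquad
f_K(t)=\begin{cases}t^2&\text{if }t\ge0,\\ t^2/K^2&\text{if }t<0.\end{cases}
\end{equation}
The factors of $K$ discount the initial values $V_2^K(K)-\lambda K=-\lambda K$ and $B_K^K=K$, so that
\begin{equation}
\label{eq:start}
Z_K^K=\lambda^2K^{2\eps-2}+K^{-1/q}\longrightarrow0\qquad\text{as }K\to\infty.
\end{equation}
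On the event $\{Z_n^K\le1\}$, each of the three terms in \eqref{eq:Z} is at most $1$, that is,
\begin{equation}
\label{eq:good}
-Kn^{-\eps}\le s_2^K(n)-\lambda\le n^{-\eps},\qquad s_q^K(n)\le n^{\eps},\qquad B_n^K\le Kn^{1/q}.
\end{equation}
The upper bounds on $s_2^K(n)$ and $s_q^K(n)$ do not involve $K$, and they are all that the next lemma needs.

\begin{lem}[Drift of the Lyapunov function]
\label{lem:lyap}
There are constants $K_0$ and $C$ such that, for all $n\ge K\ge K_0$,
\[
\E_n[Z_{n+1}^K]\le Z_n^K+Cn^{-1-\eps}\quad\text{on the event }\{Z_n^K\le1\}.
\]
\end{lem}

We deduce the proposition first, and then prove the lemma.

\begin{proof}[Proof of Proposition \ref{prop:susc} and Theorem \ref{thm:susc} subject to Lemma \ref{lem:lyap}]
By \eqref{eq:start} and Lemmas \ref{lem:max} and \ref{lem:lyap}, $\prob(\sup_{n\ge K}Z_n^K\le1)\to1$ as $K\to\infty$. Hence, almost surely, there is a $K$ for which \eqref{eq:good} holds for all $n\ge K$. For this $K$, by \eqref{eq:order},
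\[
(B_n^K)^2/n\le K^2n^{-2\eps}\qquad\text{and}\qquad (B_n^K)^q/n\le K^q.
\]
Both claims now follow from \eqref{eq:compare} and \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lyap}]
We work on $\{Z_n^K\le1\}$, and abbreviate $s_p=s_p^K(n)$ and $w_n=w(s_2)$. By \eqref{eq:good} and \eqref{eq:gw},
\begin{equation}
\label{eq:wn}
0\le s_2\le\lambda+1,\qquad 0\le w_n\le\alpha+n^{-\eps}.
\end{equation}
For $r\ge q$, the monotonicity of $\ell^r$-norms, \eqref{eq:good} and \eqref{eq:order} give $V_r^K(n)^{1/r}\le V_q^K(n)^{1/q}\le n^{1/2-\eps}$. In particular,
\begin{equation}
\label{eq:s34}
s_3\le n^{1/2-3\eps},\qquad s_4\le n^{1-4\eps}.
\end{equation}

We start with the first term of \eqref{eq:Z}. Put $Y_n=V_2^K(n)-\lambda n=n(s_2-\lambda)$. By \eqref{eq:gw}, $Y_{n+1}=u+v$, where
\[
u=Y_n+g(s_2)-\lambda=\Big(1+\frac{w_n+\alpha}{n}\Big)Y_n,\qquad v=\Delta_2-g(s_2).
\]
Here $u$ is $\cF_n$-measurable, and $|u|\le Cn$ by \eqref{eq:wn}. Lemma \ref{lem:power}(a), \eqref{eq:wn} and \eqref{eq:s34} show that
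\[
|\E_n[v]|\le n^{-4\eps},\qquad \E_n[v^2]\le\E_n[\Delta_2^2]+g(s_2)^2\le Cn^{1-6\eps}.
\]
The derivative $f_K'$ is $2$-Lipschitz and vanishes at $0$. Hence $f_K(u+v)\le f_K(u)+f_K'(u)v+v^2$ and $|f_K'(u)|\le2|u|$. Since $f_K(ct)=c^2f_K(t)$ for $c\ge0$, we conclude that
\begin{equation}
\label{eq:d1}
\E_n[f_K(Y_{n+1})]\le\Big(1+\frac{w_n+\alpha}{n}\Big)^2f_K(Y_n)+Cn^{1-4\eps}.
\end{equation}

For the second term we use Lemma \ref{lem:power}(b). For the third we use Lemma \ref{lem:union} with $A=[K]$, where $\hat s_2\le s_2^K(n)$ because the components avoiding $[K]$ are components of $H_n^K$. This gives
\begin{equation}
\label{eq:d23}
\E_n[V_q^K(n+1)]\le\Big(1+\frac{qw_n}{n}\Big)V_q^K(n)+C,\qquad
\E_n[B_{n+1}^K]\le\Big(1+\frac{w_n}{n}\Big)B_n^K.
\end{equation}

By \eqref{eq:order}, the inequalities $2\alpha<1-\eps$, $q\alpha<1+\eps$ and $\alpha<1/q$ hold strictly. In view of \eqref{eq:wn} and the expansion $(1+1/n)^\theta=1+\theta/n+O(n^{-2})$, there is a deterministic $K_0$ such that, for $n\ge K_0$,
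\[
1+\frac{w_n+\alpha}{n}\le\Big(\frac{n+1}{n}\Big)^{1-\eps},\qquad
1+\frac{qw_n}{n}\le\Big(\frac{n+1}{n}\Big)^{1+\eps},\qquad
1+\frac{w_n}{n}\le\Big(\frac{n+1}{n}\Big)^{1/q}.
\]
So each growth factor in \eqref{eq:d1} and \eqref{eq:d23} is absorbed by the corresponding denominator in \eqref{eq:Z}. We obtain $\E_n[Z_{n+1}^K]\le Z_n^K+Cn^{-1-2\eps}+Cn^{-1-\eps}$, as required.
\end{proof}

\section{Asymptotics for the component size of a fixed vertex}
\label{sec:fixed}
In this section we prove Theorem \ref{thm:main}(a). Fix $i\ge1$, and write $X_n=|\cC_i(n)|\ge1$ for $n\ge i$. We apply Lemma \ref{lem:union} with $A=\{i\}$, for which
\begin{equation}
\label{eq:hat}
\hat s_2=s_2(n)-X_n^2/n,\qquad \hat s_q\le s_q(n).
\end{equation}
We first show that $X_n$ grows at least polynomially.

\begin{lem}[Crude lower bound]
\label{lem:crude}
Almost surely, $1/X_n=O(n^{-\pi/2})$.
\end{lem}

\begin{proof}
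The sequence $X_n$ is non-decreasing, and increases with conditional probability at least $\pi X_n/n$. Therefore
\[
\E_n\Big[\frac1{X_{n+1}}\Big]\le\frac1{X_n}-\frac{\pi X_n}{n}\cdot\frac{1}{X_n(X_n+1)}\le\Big(1-\frac{\pi}{2n}\Big)\frac1{X_n}.
\]
The inequality $1+t\le\mathrm e^t$ gives $(1+\frac1n)^{\pi/2}(1-\frac{\pi}{2n})\le1$. Hence $n^{\pi/2}/X_n$ is a non-negative supermartingale, and it is almost surely bounded by (M1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
All bounds in this proof hold almost surely. Let $\xi_n=(X_{n+1}-X_n)/X_n\ge0$. By Proposition \ref{prop:susc} and \eqref{eq:order}, $X_n^2\le(ns_q(n))^{2/q}=O(n^{1-2\eps})$. Lemma \ref{lem:union} and \eqref{eq:hat}, followed by Proposition \ref{prop:susc}, give
\begin{equation}
\label{eq:xi1}
\E_n[\xi_n]=\frac{w(s_2(n))}{n}-\frac{\pi^2(2X_n^2+X_n)}{n^2}=\frac\alpha n+O(n^{-1-\eps}).
\end{equation}
By Lemma \ref{lem:crude} and \eqref{eq:param}, $X_n^{-\delta}=O(n^{-2\eps})$. The same three results therefore give
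\begin{equation}
\label{eq:xi2}
\E_n[\xi_n^{1+\delta}]\le\frac{1+s_q(n)}{nX_n^\delta}=O(n^{-1-\eps}).
\end{equation}

Put $\ell_n=\log X_{n+1}-\log X_n=\log(1+\xi_n)$. For $t\ge0$, both $t-\log(1+t)$ and $(\log(1+t))^2$ lie between $0$ and $\min\{t,t^2\}\le t^{1+\delta}$. So \eqref{eq:xi1} and \eqref{eq:xi2} imply
\[
\sum_{n\ge i}\Big|\E_n[\ell_n]-\frac\alpha n\Big|<\infty\qquad\text{and}\qquad\sum_{n\ge i}\E_n[\ell_n^2]<\infty.
\]
By the second bound and (M2), the series $\sum_n(\ell_n-\E_n[\ell_n])$ converges. By the first, so does $\sum_n(\ell_n-\alpha/n)$. Since $\sum_{k<n}1/k-\log n$ converges, $\log X_n-\alpha\log n$ has a finite limit. Its exponential is the required $\zeta_i\in(0,\infty)$.
\end{proof}

\section{Asymptotics of the maximal component}
\label{sec:max}
It remains to prove Theorem \ref{thm:main}(b). For this we show that the components avoiding $[K]$ are uniformly negligible on the scale $n^\alpha$ when $K$ is large.

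\subsection{A uniform bound on late components}
With the convention $\max\varnothing=0$, define
\[
L_K=\sup_{n\ge K}\,n^{-\alpha}\max\big\{|\cC|\colon\cC\text{ is a component of }H_n^K\big\}.
\]

\begin{prop}[Late components are small]
\label{prop:late}
Almost surely, $L_K\to0$ as $K\to\infty$.
\end{prop}

\begin{proof}
Let $p=4/\alpha>8$ and $W_n^K=V_p^K(n)/n^4$. Then $W_K^K=0$ and $L_K^p\le\sup_{n\ge K}W_n^K$. We verify the drift condition of Lemma \ref{lem:max} for $W_n^K$.

If $|\cC|>n^{\alpha/2}$, then $|\cC|^{p-\delta}\le n^{-2\eps}|\cC|^p$, because $\alpha\delta/2\ge\pi\delta\ge2\eps$. Otherwise, $|\cC|^{p-\delta}\le n^{p\alpha/2}=n^2$. There are at most $n$ components, so
\[
s_{p-\delta}^K(n)\le n^{-2\eps}s_p^K(n)+n^2.
\]
Moreover, by \eqref{eq:compare} and \eqref{eq:gw},
\[
p\,w(s_2^K(n))\le p\,w(s_2(n))\le4+p\,|s_2(n)-\lambda|,\qquad 1+s_q^K(n)\le2s_q(n).
\]
Substituting these bounds into Lemma \ref{lem:power}(c) gives
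\[
\E_n[V_p^K(n+1)]\le\Big(1+\frac4n+\frac{p\,|s_2(n)-\lambda|+Cn^{-2\eps}s_q(n)}{n}\Big)V_p^K(n)+Cn^2s_q(n).
\]
We divide by $(n+1)^4\ge n^4(1+4/n)$, and use $n^{-2}\le n^{-1-2\eps}$. On the event $\{W_n^K\le1\}$, this yields
\[
\E_n[W_{n+1}^K]\le W_n^K+b_n,\qquad\text{where}\quad b_n=\frac Cn\Big(|s_2(n)-\lambda|+n^{-2\eps}s_q(n)\Big).
\]
The sequence $(b_n)$ does not depend on $K$, and $b_n=O(n^{-1-\eps})$ almost surely by Proposition \ref{prop:susc}. Lemma \ref{lem:max} shows that $L_K\to0$ in probability. Since $H_n^{K+1}$ is a subgraph of $H_n^K$, the sequence $(L_K)$ is non-increasing, so the convergence is almost sure.
\end{proof}

\subsection{Weak persistence and convergence of the maximal component}
We finish by comparing the late components with the component of vertex $1$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Theorem \ref{thm:main}(a) and Proposition \ref{prop:late}, the random index
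\[
K^*=\min\{K\ge1\colon L_K<\zeta_1\}
\]
is almost surely finite. A component of $G_n^\pi$ that avoids $[K^*]$ is a component of $H_n^{K^*}$, and so has at most $L_{K^*}n^\alpha$ vertices. For all large $n$, this is strictly less than $|\cC_1(n)|$. Thus, almost surely, for all large $n$ every largest component of $G^\pi_n$ meets $[K^*]$. Weak persistence follows by choosing $K(\eta)$ with $\prob(K^*>K(\eta))<\eta$.

It also follows that, almost surely, $|\cC_{\max}(n)|=\max_{i\le K^*}|\cC_i(n)|$ for all large $n$. Hence
\[
n^{-\alpha}|\cC_{\max}(n)|\convas\max_{i\le K^*}\zeta_i.
\]
Since $|\cC_{\max}(n)|\ge|\cC_j(n)|$ for all $n\ge j$, this limit is at least $\zeta_j$ for every $j$. It therefore equals $\sup_{i\ge1}\zeta_i$, and the supremum is attained.
\end{proof}

\end{document}
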